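# Zeeman field driven topological phases of triplet superconductors beyond Ginzburg-Landau theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the global minima of the weak-coupling free energy of helical triplet superconductors in a Zeeman field $\mathbf b$, without expanding in the field or the order parameter. For fields in a coordinate plane we prove that the nodal phase with Majorana flat bands exists at every temperature $0<T<T_c$, and we locate its onset within a universal factor $\sqrt e$. At strong fields it is also stable against modulated states. The doped Kitaev-Heisenberg model has no paramagnetic limit in any direction. Near its van Hove filling we obtain the Chern number $3\,\mathrm{sgn}(b_1b_2b_3)$ of the equilibrium state for all such temperatures, all field strengths and all directions outside the coordinate planes. On the square lattice, in contrast, any in-plane field component removes the corresponding chiral phase.

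## I. Introduction

Topological superconductors carry protected Majorana states at their boundaries. A gapped phase with an odd Chern number has chiral edge modes and unpaired zero modes in vortices [1,2], while a nodal phase with a chiral symmetry can have flat bands at zero energy [3]. A Zeeman field can drive a two-dimensional helical $p$-wave superconductor into either type of phase. This was first shown with the order parameter held fixed [4,5].

The order parameter, however, responds to the field. It has the form

$$\mathbf d(\mathbf k)=\sum_i\eta_i f_i(\mathbf k)\,\hat{\mathbf e}_i ,\tag{1}$$

where the real functions $f_i$ share one critical temperature and the complex amplitudes $\eta_i$ are free to adjust. Hyart, Wright and Rosenow [6] described this response with a Ginzburg-Landau theory, for a square-lattice model with two basis vectors and for the doped Kitaev-Heisenberg model [7] with three. They found that a field in the $(x,z)$-plane can select the *polar state*, in which only $\eta_2$ is nonzero and wide flat bands appear. They also predicted chiral phases near the van Hove fillings. Their expansion requires $|\mathbf b|,|\mathbf d|\ll T$, and the extent of the Kitaev-Heisenberg chiral phase in field direction rests on numerical evidence.

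Later studies at low temperature solve particular helical models numerically [8,9], or prescribe the direction of $\mathbf d$ and vary its amplitude [10,11]. A general treatment is difficult because a Zeeman field can cause first-order transitions, so that a locally stable solution of the gap equation need not be the equilibrium state. Such transitions were found for a helical state in Ref. [8] and were recently proved to occur in a spin-imbalanced BCS model [12].

In this Article we treat the global minimization over all complex $\eta$ in the two models of Ref. [6]. We work in the weak-coupling limit, where $T$, $b=|\mathbf b|$ and $|\mathbf d|$ are small compared with the hopping $t$ but have arbitrary ratios. For every $0<T<T_c$ we prove three results.

**(1) Flat bands.** Let $b_2=0$, with $b_1\neq0$ on the square lattice and $b_1b_3\ne0$ in the Kitaev-Heisenberg model. The polar state is unstable for $b<b_0$, where $b_0$ is given by Eq. (15). For $b>\sqrt e\,b_0$ it is the only uniform global minimum, up to a phase. For sufficiently large $b$ no modulated state has a lower free energy.

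**(2) Square lattice.** Near the van Hove point $\mu=0$, every field that is not parallel to $\hat{\mathbf e}_z$ leaves at most one $\eta_i$ nonzero. The spectrum is then gapless. This corrects the expectation [6] of a chiral phase over a wide range of directions.

**(3) Kitaev-Heisenberg model.** The critical temperature does not depend on $\mathbf b$. Near the van Hove point $\mu=-t$, and for $b_1b_2b_3\neq0$, every uniform global minimum satisfies $b_i\eta_i>0$ for all $i$ after a common phase is removed. It is fully gapped unless $|\mu+t|=b$, and its Chern number is

$$C=\begin{cases}3\,\mathrm{sgn}(b_1b_2b_3), & |\mu+t|<b,\\ 0,& |\mu+t|>b.\end{cases}\tag{2}$$

The same product of field components fixes the Chern number of the undoped Kitaev spin liquid in a weak field [13]. Here it results from the self-consistent response of the condensate.

Section II derives the general inequalities and proves result (1). Section III treats the square lattice. Section IV introduces the Kitaev-Heisenberg model, and Sec. V determines its phases. Section VI discusses what remains open.

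## II. General weak-coupling theory

### A. Free energy

The Bogoliubov-de Gennes Hamiltonian is

$$H(\mathbf k)=\begin{pmatrix}\xi+\mathbf b\cdot\vec\sigma&\Delta\\ \Delta^\dagger&-(\xi+\mathbf b\cdot\vec\sigma)^T\end{pmatrix},\qquad \Delta=i(\mathbf d\cdot\vec\sigma)\sigma_2 .$$

Define $s=|\mathbf d|^2$, $p=|\mathbf b\cdot\mathbf d|^2\le b^2s$ and $\mathbf q=i\,\mathbf d\times\mathbf d^*$. The known spectrum [6] gives

$$D(\xi)\equiv\det(i\omega-H)=(\omega^2+\xi^2+b^2+s)^2-|2\xi\mathbf b+\mathbf q|^2-4p .\tag{3}$$

In particular, for real $\mathbf d$,

$$\det H=(\xi^2+s-b^2)^2+4|\mathbf b\times\mathbf d|^2 .\tag{4}$$

At weak coupling the momentum sum becomes $\int d\xi\,\langle\cdots\rangle$. The brackets denote the Fermi-surface integral with weight $dl/|\mathbf v|$, normalized by $\langle f_i^2\rangle=1$. At a van Hove filling this weight diverges at the saddle points, but all our integrands are $O(\sum_if_i^2)$ and the $f_i$ vanish there. The limit therefore exists, and shifts of $\mu$ of order $T_c$ or $b$ do not change it.

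With $\omega=(2n+1)\pi T$ and $\sum_\omega\equiv2\pi T\sum_{n\ge0}$, the free energy relative to the normal state is

$$F(\eta)=\frac{|\eta|^2}{g}-\sum_\omega\int\frac{d\xi}{2\pi}\Big\langle\ln\frac{D}{D|_{\mathbf d=0}}\Big\rangle ,\tag{5}$$

where $1/g=\ln(T/T_c)+\sum_\omega1/\omega$ removes the cutoff.

Let $D_0$ be Eq. (3) with $\mathbf q$ set to zero. Since $D(\xi)+D(-\xi)=2(D_0-|\mathbf q|^2)$, we have $D(\xi)D(-\xi)\le D_0^2$, strictly if $\mathbf q\ne0$. This extends the usual zero-field argument in favor of unitary states [14]. Next, $D_0=|\xi^2+\alpha^2|^2$ with $|\alpha|^2=R$ and $\mathrm{Re}\,\alpha=\Omega$, where

$$W=\omega^2+s,\qquad R=\sqrt{(W+b^2)^2-4p},\qquad y\equiv\Omega^2=\tfrac12(W-b^2+R).$$

Integrating over $\xi$ gives

$$F\ge G\equiv|\eta|^2\ln\frac T{T_c}+\Big\langle\sum_\omega\Big[\frac s\omega-2(\Omega-\omega)\Big]\Big\rangle ,\tag{6}$$

with equality exactly when $\mathbf q=0$ on the Fermi surface. In particular $F=G$ for real $\eta$.

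We write $G_0$ for $G$ with $p$ set to zero. It does not depend on the field, and

$$G_0=-\Big\langle\int_0^s\psi(s')\,ds'\Big\rangle,\qquad \psi(s)=\ln\frac{T_c}T+\sum_\omega\Big[\frac1{\sqrt{\omega^2+s}}-\frac1\omega\Big].$$

The function $\psi$ decreases to $-\infty$ and $G\ge G_0$, so global minima exist.

We need several properties of $\Omega$. Its definition and $R\ge|W-b^2|$ imply

$$p=(W-y)(y+b^2),\qquad 0\le W-y\le\min(b^2,p/b^2),\qquad y\le R\le y+b^2 .\tag{7}$$

Differentiating the first relation gives

$$a\equiv2\,\partial_s\Omega=\frac{y+b^2}{\Omega R},\qquad w\equiv-2\,\partial_p\Omega=\frac1{\Omega R}.$$

Both $\Omega$ and $R$ decrease with $p$. The integrand of $G$ is therefore strictly increasing and strictly convex in $p$. If $p\le c\,b^2s$ with $c<1$, then $y\ge(1-c)W$ and $R^2\ge(1-c)(W+b^2)^2$. Hence

$$w_0\le w\le\frac{w_0}{1-c},\qquad w_0=\frac1{\sqrt W\,(W+b^2)},\tag{8}$$

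where the lower bound holds for all $p$.

The function $h(x)=(x+b^2/4)/[\sqrt x\,(x+b^2)]$ is decreasing, because $h'$ has the sign of $-(x^2-b^2x/4+b^4/4)$. For all allowed $p$,

$$a-\tfrac34b^2w\ge h(W),\qquad a-\tfrac32b^2w\le\frac1{\sqrt W}=h(W)+\tfrac34b^2w_0 .\tag{9}$$

To see the first bound, note that its left side is $(y+b^2/4)/(\Omega R)\ge h(y)\ge h(W)$. The left side of the second is $(y-b^2/2)/(\Omega R)$. When positive, this is at most $(y-b^2/2)y^{-3/2}\le(y+b^2)^{-1/2}\le W^{-1/2}$.

Finally, let $\Phi(s)=\sum_\omega(\omega^2+s)^{-3/2}$. The product $s\Phi(s)$ is the BCS superfluid fraction [14],

$$s\Phi(s)=1-\int_0^\infty\frac{d\xi}{2T}\,\mathrm{sech}^2\frac{\sqrt{\xi^2+s}}{2T},\tag{10}$$

which increases with $s$. An elementary integral gives the pair-breaking strength

$$J(s,b)\equiv\sum_\omega b^2w_0=\frac12\int_0^{b^2}\frac{\Phi(s+r)\,dr}{\sqrt{1-r/b^2}} .\tag{11}$$

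Thus $J$ decreases with $s$, while $sJ$ increases. As a function of $b$, $J$ increases strictly from zero. Writing $b^2w_0=W^{-1/2}-\sqrt W/(W+b^2)$ and using the asymptotics of the digamma function, we find

$$J(s,b)=\ln(2b/\Delta_0)+\psi(s)+o(1)\qquad(b\to\infty),\tag{12}$$

uniformly for bounded $s$. Here $\Delta_0\approx1.76\,T_c$ is the BCS gap.

### B. Global stability of the polar state

Let $\mathbf b=b\,\mathbf n$ with $\mathbf n=(\sin\theta,0,\cos\theta)$, and let $\eta_\perp$ collect the components other than $\eta_2$. The polar state has $p=0$ and $s=s_0\equiv\Delta_p^2f_2^2$, where $\Delta_p>0$ is the unique solution of $\langle f_2^2\psi(s_0)\rangle=0$. Denote its free energy by $F_p$, and define

$$\gamma=\langle(f_1^2-f_2^2)\,\psi(s_0)\rangle,\qquad\lambda(b)=\min_{|\eta_\perp|=1}\big\langle J(s_0,b)\,|\mathbf n\cdot\mathbf d|^2\big\rangle .\tag{13}$$

The lattice symmetry permutes the $f_i^2$. Symmetrizing in $f_1^2\leftrightarrow f_2^2$ shows that $\gamma>0$, unless $f_1^2=f_2^2$ on the whole Fermi surface, in which case $\gamma=0$. For small real $\eta_\perp$ at $\eta_2=\Delta_p$,

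$$F-F_p=-\gamma|\eta_\perp|^2+\langle J(s_0,b)|\mathbf n\cdot\mathbf d|^2\rangle+O(|\eta_\perp|^4).\tag{14}$$

For the directions in result (1), $\mathbf n\cdot\mathbf d$ vanishes identically only if $\eta_\perp=0$. Then $\lambda$ increases strictly from $0$ to $\infty$, and

$$\lambda(b_0)=\gamma\tag{15}$$

has one solution. The polar state is unstable for $b<b_0$.

To exclude distant minima we need a bound valid for all $s$ and $p$. Put $\Omega_0=\sqrt{\omega^2+s_0}$, and let $\Lambda$ be the positive root of $\Lambda^2-\Omega_0\Lambda=b^2$. We claim that

$$2\Omega\le2\Omega_0+\frac{s-s_0}{\Omega_0}-\frac p{\Omega_0\Lambda^2}.\tag{16}$$

By Eq. (7), the right side minus the left side, multiplied by $\Omega_0$, equals

$$(\Omega-\Omega_0)^2+(W-y)\Big[1-\frac{\Omega^2+b^2}{\Lambda^2}\Big].$$

If the square bracket is nonnegative, the claim holds. Otherwise, replacing $W-y$ by its upper bound $b^2$ can only lower the expression, and it then becomes $(\Omega_0/\Lambda)(\Omega-\Lambda)^2\ge0$. This proves Eq. (16).

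Inserting Eq. (16) into Eq. (6) gives, for every complex $\eta$,

$$F-F_p\ge-\gamma|\eta_\perp|^2+\langle J_*(s_0,b)|\mathbf n\cdot\mathbf d|^2\rangle,\tag{17}$$

where

$$J_*(s_0,b)=\sum_\omega\Big(\frac1{\Omega_0}-\frac1\Lambda\Big)=\frac12\int_0^{4b^2}\Big(1-\frac r{4b^2}\Big)\Phi(s_0+r)\,dr .$$

We now compare $J_*$ with $J$. Write $J_*(s_0,\sqrt e\,b)-J(s_0,b)=\int_0^\infty\kappa(r)\Phi(s_0+r)\,dr$. The kernel $\kappa$ is negative for $0<r<b^2$ and nonnegative for $r>b^2$, and

$$\int_0^\infty\kappa(r)\frac{dr}r=\tfrac12\big[\ln(4eb^2)-1-\ln(4b^2)\big]=0 .$$

By Eq. (10), $r\Phi(s_0+r)$ increases with $r$. The positive part of $\kappa/r$ thus receives the larger weight, and $J_*(s_0,\sqrt e\,b)\ge J(s_0,b)$. We arrive at

$$F(\eta)-F_p\ge\big[\lambda(b/\sqrt e)-\gamma\big]\,|\eta_\perp|^2 .\tag{18}$$

For $b>\sqrt e\,b_0$ every global minimum has $\eta_\perp=0$. Strict convexity of $G_0$ in $|\eta_2|^2$ then gives $|\eta_2|=\Delta_p$.

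As $T\to T_c$ at fixed $\theta$, we have $\gamma\to0$ and $b_0\to0$. Both $J$ and $J_*$ are then asymptotic to $b^2\Phi(0)$, so Eqs. (14) and (17) give the same threshold to leading order.

### C. Modulated states

We next allow Fourier components $\delta\eta_{\mathbf Q}$ of any amplitude on top of the polar state. As usual at weak coupling, $\mathbf Q$ enters only through $x=\mathbf v\cdot\mathbf Q/2$. Following the strategy of Ref. [16], we use the inequality of Frank, Hainzl, Seiringer and Solovej [15]. It states that for $\Gamma_0=(1+e^{H_0/T})^{-1}$ and any $0\le\Gamma\le1$,

$$T\,\mathrm{Tr}\big[\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)\big(\ln(1-\Gamma)-\ln(1-\Gamma_0)\big)\big]\ge\mathrm{Tr}\,K(\Gamma-\Gamma_0)^2,$$

where $K=H_0/\tanh(H_0/2T)$. Apply the Gibbs variational principle to $H_0+V$ and complete the square in $\Gamma-\Gamma_0$. The change of $-\frac T2\mathrm{Tr}\ln(1+e^{-H/T})$ is then at least

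$$\tfrac12\mathrm{Tr}\,V\Gamma_0-\tfrac14\sum_{\alpha\beta}\frac{|V_{\alpha\beta}|^2}{K_\alpha+K_\beta}$$

in an eigenbasis of $K$.

Take $H_0$ to be the polar Hamiltonian. The terms linear in $\delta\eta$ cancel by the gap equation. The operator $K$ is diagonal in momentum, particle-hole index and spin along $\mathbf n$. Its eigenvalues are $K(\xi\pm b)$, where $K(\xi)=E/\tanh(E/2T)$ and $E=\sqrt{\xi^2+s_0}$. Define

$$B(x)=\int d\xi\Big[\frac1{2K(\xi)}-\frac1{K(\xi+x)+K(\xi-x)}\Big].$$

The inequality between the arithmetic and harmonic means gives $B\ge0$. Since $K(\xi+x)+K(\xi-x)\ge2\max(|\xi|,|x|)$, we also have $B(x)\ge\ln(|x|/T)-\text{const}$, uniformly on the Fermi surface.

Equal-spin pairs contribute a term proportional to $B(x)$, which we drop. Opposite-spin pairs have amplitude $\mathbf n\cdot\delta\mathbf d_{\mathbf Q}$. Using $\int d\xi/(2K)-1/g=\psi(s_0)$, we obtain

$$F-F_p\ge\sum_{\mathbf Q}\Big\{-\gamma|\delta\eta_{\perp\mathbf Q}|^2+\tfrac12\big\langle[B(b+x)+B(b-x)]\,|\mathbf n\cdot\delta\mathbf d_{\mathbf Q}|^2\big\rangle\Big\}.$$

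At least one of $|b\pm x|$ is no smaller than $b$. For sufficiently large $b$ every term is therefore nonnegative, for all $\mathbf Q$ at once. This completes the proof of result (1).

## III. Helical $p$-wave superconductor with two basis vectors

The square-lattice model has $f_1=\sin k_y$, $f_2=-\sin k_x$ and $\xi=-2t(\cos k_x+\cos k_y)-\mu$.

### A. Time-reversal broken phase

With a fixed helical order parameter and $\mathbf b\parallel\hat{\mathbf e}_z$, this model has $|C|=2$ for $|\mu|<b$ [4,6]. The relevant Fermi surface is $\cos k_x=-\cos k_y$. On it $f_1^2=f_2^2\equiv u^2$, so that $s=u^2|\eta|^2$ and an anisotropic $\eta$ costs no condensation energy. In the notation of Ref. [6], the quartic coefficients at this filling obey $\kappa_B=2\kappa_A$, whereas $\kappa_B\approx\kappa_A$ was used there.

Suppose the field has an in-plane component. By symmetry we may take $|b_1|\ge|b_2|$ and $b_1\ne0$. Two points related by $k_x\to-k_x$ have the same $s$ and

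$$p_\pm=u^2|b_1\eta_1\pm b_2\eta_2|^2,\qquad\tfrac12(p_++p_-)\ge u^2b_2^2|\eta|^2 .$$

Convexity and monotonicity in $p$ give

$$F(\eta)\ge G(\eta)\ge G(0,|\eta|)=F(0,|\eta|).\tag{19}$$

If $\eta_1\eta_2\ne0$, one of these inequalities is strict. For $|b_1|>|b_2|$ this follows from monotonicity. For $|b_1|=|b_2|$, either $\mathrm{Im}\,\eta_1\eta_2^*\ne0$ and $\mathbf q\neq0$, or $\mathrm{Re}\,\eta_1\eta_2^*\ne0$ and $p_+\ne p_-$.

Every global minimum thus has at most one nonzero component, say $\eta_2$. Its gap function vanishes on the lines $k_x=0,\pi$, along which $\xi$ covers the whole band. By Eq. (4) the spectrum is gapless, which proves result (2).

### B. Majorana flat bands

For $\mathbf b\perp\hat{\mathbf e}_y$ the polar Hamiltonian separates into two spinless blocks with dispersions $\xi\pm b$ and real gap $\Delta_pf_2$. At fixed momentum along an edge, each block has the winding number [3]

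$$\mathcal W_\pm=\tfrac12\sum_{k_\perp:\ \xi\pm b=0}\mathrm{sgn}(\partial_{k_\perp}\xi)\,\mathrm{sgn}f_2 .\tag{20}$$

For a Fermi surface around $\Gamma$ and an edge normal to $x$, this gives $|\mathcal W_\pm|=1$ across the whole projected Fermi surface. These are the wide flat bands of Ref. [6]. By Eq. (18) they belong to the bulk equilibrium state for all $0<T<T_c$ and $b>\sqrt e\,b_0$, where

$$\sin^2\theta\,\langle f_1^2J(s_0,b_0)\rangle=\gamma .$$

As the field approaches the $z$-axis, Eq. (12) yields

$$b_0\simeq\tfrac12\Delta_0\exp(\gamma\cot^2\theta).\tag{21}$$

The onset field therefore has an essential singularity in the angle. The Ginzburg-Landau form $b_0\propto1/|\sin\theta|$ fails close to the axis at every fixed $T<T_c$.

## IV. Triplet pairing in the Kitaev-Heisenberg model

For a dominant ferromagnetic Kitaev coupling at intermediate and large doping, the gap equation has three degenerate triplet solutions [7]. We use their single-band form [6], with pairing switched off smoothly far from the Fermi level. Let $\boldsymbol\delta_j$ be the bond vectors of the honeycomb lattice, $t(\mathbf k)=t\sum_je^{i\boldsymbol\delta_j\cdot\mathbf k}$ and $\xi=-|t(\mathbf k)|-\mu$. With $u_j=\sin[\boldsymbol\delta_j\cdot\mathbf k-\arg t(\mathbf k)]$,

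$$f_1=u_2-u_3,\qquad f_2=u_3-u_1,\qquad f_3=u_1-u_2 .$$

The lattice symmetry permutes the $f_i$ up to a common sign. Because $\sum_if_i=0$, we have $\langle f_if_j\rangle=-1/2$ for $i\ne j$, and

$$\langle p\rangle=\tfrac12\sum_{i<j}|b_i\eta_i-b_j\eta_j|^2 .\tag{22}$$

Pair breaking vanishes identically for

$$\eta\propto(b_2b_3,\ b_3b_1,\ b_1b_2).\tag{23}$$

For a field along an axis, any single component perpendicular to it has the same property. Along these rays $F=G_0$, which takes negative values for $T<T_c$. For $T\ge T_c$ we have $F\ge G_0>0$ whenever $\eta\ne0$. Hence $T_c$ is independent of the field, and there is no paramagnetic limit in any direction.

For $b_1b_2b_3\ne0$, Eq. (23) is also the limiting direction of the order parameter at $b\gg T_c$. Indeed, by Eq. (8) a global minimum obeys

$$G_0+\langle J(s,b)|\mathbf n\cdot\mathbf d|^2\rangle\le F\le F_\infty<0,$$

where $\mathbf n=\mathbf b/b$ and $F_\infty$ is the minimum along the ray (23). This bounds $|\eta|$ from above and below independently of $b$. Since $J\to\infty$, it forces $\langle|\mathbf n\cdot\mathbf d|^2\rangle\to0$.

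At the van Hove filling the basis functions simplify. The identity

$$|t(\mathbf k)|^2/t^2=1+8\prod_{i<j}\cos[(\boldsymbol\delta_i-\boldsymbol\delta_j)\cdot\mathbf k/2]$$

shows that the Fermi surface consists of three equivalent families of straight segments. On family $j$ the two terms of $t(\mathbf k)$ other than the $j$th cancel. Then $u_j=0$ and the other two $u_i$ are opposite, so that

$$f_i=u\,(1-3\delta_{ij}).\tag{24}$$

The function $u(\mathbf k)$ has the same distribution of $u^2$ on all three families.

## V. Superconducting phases of the Kitaev-Heisenberg model in a Zeeman field

### A. Time-reversal broken phase

Let $b_1b_2b_3\ne0$. The functional $G$ depends on $\eta$ only through the matrix $\rho_{ij}=b_ib_j\,\mathrm{Re}\,\eta_i\eta_j^*$, since

$$s=\sum_ix_if_i^2,\qquad x_i=\rho_{ii}/b_i^2,\qquad p=\sum_{ij}\rho_{ij}f_if_j .$$

We minimize $G$ over *all* real positive semidefinite $\rho$, a relaxation familiar from quadratic optimization [17]. The condition $0\le p\le b^2s$ still holds.

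We will show that every minimizer is $\rho=zz^T$ with all $z_i>0$. The real state $\eta_i=z_i/b_i$ then attains $F=\min G$. Any other global minimum of $F$ must also produce a matrix of this form, so it is real up to a phase and has $b_i\eta_i>0$.

**Stationarity.** The gradient of $G$ at a minimizer is $L_{ij}=P_{ij}-\nu_i\delta_{ij}$, where

$$P_{ij}=\Big\langle f_if_j\sum_\omega w\Big\rangle,\qquad b_i^2\nu_i=\langle f_i^2\tilde a\rangle,\qquad\tilde a=\ln\frac{T_c}T+\sum_\omega\Big(a-\frac1\omega\Big).$$

We may add any positive semidefinite matrix to $\rho$, and we may rescale it. Therefore $L\ge0$ and $\mathrm{Tr}\,L\rho=0$. It follows that $\rho$ is a sum of terms $zz^T$ with $Lz=0$. Section IV shows that $\rho\ne0$.

The rows of $P$ sum to zero and its diagonal is positive. At least two of $P_{12},P_{13},P_{23}$ are thus negative. If none is positive, the Perron-Frobenius theorem shows that the kernel of $L$ is spanned by a positive vector, as required. By relabeling, it remains to treat $P_{12}>0$.

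**Structure of the kernel.** We now use Eq. (24). On family $j$ we have $s=u^2s_j$ and $p=u^2p_j$, with $s_j=x_1+x_2+x_3+3x_j$. Define the integrals over one family

$$A_j=\langle u^2\tilde a\rangle_j,\qquad \bar w_j=\Big\langle u^2\sum_\omega w\Big\rangle_j,\qquad U(s)=b^{-2}\langle u^2J(u^2s,b)\rangle_j .$$

By Eqs. (8) and (11), $\bar w_j\ge U(s_j)$, $U$ is decreasing, and $sU(s)$ is increasing. Moreover,

$$b_i^2\nu_i=A_1+A_2+A_3+3A_i,\tag{25}$$

and the off-diagonal elements of $P$ are

$$\begin{aligned}m&\equiv P_{12}=\bar w_3-2\bar w_1-2\bar w_2>0,\\ m_1&\equiv-P_{13}=2\bar w_3+2\bar w_1-\bar w_2>2m,\\ m_2&\equiv-P_{23}=2\bar w_3+2\bar w_2-\bar w_1>2m .\end{aligned}\tag{26}$$

Since $L\ge0$ and $L_{13}\neq0$, we have $L_{33}>0$. Put $\tau_i=m_i/L_{33}>0$. A kernel vector has $z_3=\tau_1z_1+\tau_2z_2$, and $(z_1,z_2)$ is annihilated by the positive semidefinite $2\times2$ matrix $S_{ij}=L_{ij}-m_im_j/L_{33}$. If $S_{12}<0$, the kernel is again spanned by a positive vector. We assume $S_{12}\ge0$ and derive a contradiction.

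The assumption reads $m\ge m_2\tau_1=m_1\tau_2$, so $\tau_1,\tau_2<1/2$. Consequently $L_{33}>m_1+m_2=P_{33}$, that is,

$$\nu_3<0.\tag{27}$$

Because $\sum_i\nu_i\rho_{ii}=\mathrm{Tr}\,P\rho\ge0$, the set $I=\{i:\nu_i\ge0\}$ is a nonempty subset of $\{1,2\}$. We claim that

$$p_3\le b^2\sum_{i\in I}x_i .\tag{28}$$

Each kernel vector in the decomposition of $\rho$ contributes to $p_3$ the square of

$$\zeta=z_1+z_2-2z_3=(1-2\tau_1)z_1+(1-2\tau_2)z_2 .$$

If $I=\{1,2\}$, the Cauchy-Schwarz inequality gives $\zeta^2\le b^2(z_1^2/b_1^2+z_2^2/b_2^2)$. If $I=\{1\}$, then $L_{22}>P_{22}=m_2-m$, and

$$S_{22}>m_2(1-\tau_2)-m>(1-2\tau_2)\,m>(1-2\tau_2)S_{12}.$$

With $z_2=-S_{12}z_1/S_{22}$, the ratio $\zeta/z_1$ is a difference of two numbers in $[0,1)$. Hence $\zeta^2\le z_1^2\le b^2z_1^2/b_1^2$. The case $I=\{2\}$ is symmetric. Summing over the decomposition proves Eq. (28).

**The contradiction.** Exchange the labels 1 and 2 if necessary, so that $1\in I$ and $x_1=\max_{i\in I}x_i$.

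Suppose first that $x_3\le x_1$ and $s_2\le2s_1$. Apply the first bound of Eq. (9) on family 3 and the second on family 1, at equal $u^2$ and $\omega$. Since $s_3\le s_1$ and $h$ decreases,

$$A_3-A_1\ge\tfrac34b^2\big[\bar w_3-2\bar w_1-U(s_1)\big]>\tfrac34b^2\big[2U(s_2)-U(s_1)\big]\ge0 .$$

The middle step uses $m>0$, and the last uses $U(s_2)\ge U(2s_1)\ge U(s_1)/2$. But Eqs. (25) and (27) give $3(A_3-A_1)=b_3^2\nu_3-b_1^2\nu_1<0$, a contradiction.

Two cases remain.

- If $x_3>x_1$, then $s_1\le s_3$, and Eq. (28) gives $p_3\le b^2s_3/3$.
- If $s_2>2s_1$, then $2x_2>7x_1+x_3$. This forces $I=\{1\}$ and $x_1<2s_3/9$. Hence $p_3\le2b^2s_3/9$ and $s_1\le s_3+3x_1\le5s_3/3$.

In both cases $p_3\le b^2s_3/3$ and $s_1\le5s_3/3$, while $s_2\le4s_3$ always holds. Equation (8) and the monotonicity of $U$ and $sU$ then give

$$\bar w_3\le\tfrac32U(s_3)<2\big(\tfrac35+\tfrac14\big)U(s_3)\le2\bar w_1+2\bar w_2 ,$$

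which contradicts $m>0$. Every global minimum therefore has $b_i\eta_i>0$, up to a common phase.

**Gap and Chern number.** By Eq. (4), a node requires $\mathbf d\parallel\mathbf b$ or $\mathbf d=0$. A nonzero $\mathbf d\parallel\mathbf b$ would mean $f_i\propto b_i/\eta_i$. All three $f_i$ would then have the same sign, which is incompatible with $\sum_if_i=0$.

The condition $\mathbf d=0$ makes the $u_j$ equal. As $\sum_ju_j=0$, they all vanish, which happens only at $\Gamma$ and the three $M$ points. Near $\mu=-t$ only the $M$ points matter, and the gap closes there exactly when $|\mu+t|=b$.

At fixed $b$ and $\mu$, the pairs $(\mathbf b,\eta)$ with all $b_i>0$ and all $\eta_i>0$ form a connected set. The gap is open throughout this set, so $C$ is constant on it. At the point $\mathbf b\parallel\eta\parallel(1,1,1)$ the two spin species decouple, and $C=3$ for $|\mu+t|<b$ and $C=0$ for $|\mu+t|>b$ [6].

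A spin rotation by $\pi$ about a coordinate axis reverses two components of both $\mathbf b$ and $\eta$ and preserves $C$. Time reversal changes the signs of $\mathbf b$ and $C$. These operations reach all eight octants, which proves Eq. (2) and result (3). The argument applies to each global minimum separately, so it holds even if the order parameter jumps as the field is varied.

**Other fillings.** For a general Fermi surface we obtain $b_i\eta_i>0$ in a temperature interval that does not depend on the field. Equation (7) gives

$$1/w=y^{3/2}+b^2(W-p/b^2)\,y^{-1/2}.$$

Both $y$ and $W-p/b^2$ lie between $\omega^2$ and $\omega^2+s_{\max}$, where $s_{\max}$ is the largest value of $s$. Hence $\sum_\omega w$ varies over the Fermi surface by at most a factor $(1+s_{\max}/\pi^2T^2)^{3/2}$.

Now sum over the six permutations of a triple $(\alpha,\beta,-\alpha-\beta)$ with $\alpha\beta\ge0$. The positive values of $f_1f_2$ add up to $2\alpha\beta$, and the negative ones to $-2(\alpha+\beta)^2\le-8\alpha\beta$. All off-diagonal $P_{ij}$ are therefore negative if the above factor is below 4, for which $\sqrt{s_{\max}}\le3.8\,T$ suffices.

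A minimizer has $G_0<0$, which forces $s_{\max}\to0$ as $T\to T_c$, uniformly in $\mathbf b$. Thus the Perron-Frobenius argument applies for all fields with $b_1b_2b_3\ne0$ in some interval $T_*<T<T_c$. In that interval the gap can close only at $\Gamma$ and $M$.

### B. Majorana flat bands

For $b_2=0$ and $b_1b_3\neq0$, Sec. II applies at any filling, and Eq. (20) counts the flat bands of the polar state. With $J_{ij}=\langle f_if_jJ(s_0,b)\rangle$, Eq. (15) becomes

$$J_{11}-\sqrt{J_{11}^2\cos^22\theta+J_{13}^2\sin^22\theta}=2\gamma .\tag{29}$$

The other coordinate planes follow by symmetry.

Near $T_c$ we have $J_{11}\simeq-2J_{13}\simeq b^2\Phi(0)$. The relation $\sum_if_i=0$ implies $\langle f_1^2f_2^2\rangle=\langle f_2^4\rangle/2$, so that $\gamma\simeq\Phi(0)\Delta_p^2\langle f_2^4\rangle/4$. The onset field is then

$$b_0^2\simeq\frac{\Delta_p^2\langle f_2^4\rangle}{2-\sqrt{4-3\sin^22\theta}} .\tag{30}$$

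At $\theta=\pi/4$ this reproduces the value found for that direction in Ref. [6].

Close to an axis, at fixed $T<T_c$, Eq. (12) gives $J_{11}=\ell+\gamma+o(1)$ and $J_{13}=-\ell/2-\gamma+o(1)$, where $\ell=\ln(2b/\Delta_0)$. Equation (29) then yields

$$b_0\simeq\frac{\Delta_0}2\exp\Big[\frac{4\gamma}3\Big(\frac4{\sin^22\theta}-1\Big)\Big].\tag{31}$$

Exactly on an axis $\lambda=0$, and the polar state is unstable at every field.

## VI. Conclusions and discussion

We have extended the self-consistent topological phases of Ref. [6] from the Ginzburg-Landau regime to all $0<T<T_c$ and arbitrary $b/T_c$. The flat-band phase is the global minimum above a field that is known within a factor $\sqrt e\approx1.65$.

The two chiral phases behave very differently. On the square lattice, the van Hove Fermi surface offers no resistance to an anisotropic order parameter, and any tilt of the field closes the gap. In the Kitaev-Heisenberg model, the condensate adjusts so that $\mathbf d$ is never parallel to $\mathbf b$. For $|\mu+t|<b$, three chiral Majorana edge modes and unpaired vortex zero modes therefore exist for every field direction outside the three coordinate planes.

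These statements concern the clean weak-coupling mean-field theory of Eq. (5), without orbital effects or self-consistent changes near an edge. The particle-hole asymmetric coupling $D_1$ and the isotropic field dependence of the mass term retained in Ref. [6] vanish in this limit. At finite $T_c/t$ such corrections matter most where the limit is degenerate, as for the square lattice at $\mu=0$ with $\mathbf b$ close to $\hat{\mathbf e}_z$. Equations (21) and (31) apply as long as $b_0\ll t$.

Three questions remain open. We have not determined the order of the transition inside the interval $[b_0,\sqrt e\,b_0]$. We have excluded modulated states only for the polar phase at strong fields. Finally, away from the van Hove filling, where this chiral phase does not occur, the full gap of the Kitaev-Heisenberg model is proved only for $T_*<T<T_c$.

## References

[1] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

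[2] X.-L. Qi and S.-C. Zhang, Rev. Mod. Phys. **83**, 1057 (2011).

[3] M. Sato, Y. Tanaka, K. Yada, and T. Yokoyama, Phys. Rev. B **83**, 224511 (2011).

[4] M. Sato and S. Fujimoto, Phys. Rev. B **79**, 094504 (2009).

[5] C. L. M. Wong, J. Liu, K. T. Law, and P. A. Lee, Phys. Rev. B **88**, 060504(R) (2013).

[6] T. Hyart, A. R. Wright, and B. Rosenow, *Zeeman field induced topological phase transitions in triplet superconductors*, arXiv:1405.4113.

[7] T. Hyart, A. R. Wright, G. Khaliullin, and B. Rosenow, Phys. Rev. B **85**, 140510(R) (2012).

[8] R. Gupta, T. Saunderson, S. Shallcross, M. Gradhand, J. Quintanilla, and J. Annett, *Superconducting subphase and substantial Knight shift in Sr₂RuO₄*, arXiv:2007.03811.

[9] S. Ikegaya *et al.*, *Identification of spin-triplet superconductivity through a helical-chiral phase transition in Sr₂RuO₄ thin films*, arXiv:1912.13250.

[10] T. Bernat, J. S. Meyer, and M. Houzet, *Paramagnetic limit of spin-triplet superconductors*, arXiv:2407.12698.

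[11] K. Tabata, T. Sano, S. Ikegaya, and Y. Asano, *Spin-triplet superconductivity induced by Zeeman fields*, arXiv:2611.36838.

[12] M. Lemm and B. Roos, *A first-order phase transition in spin-imbalanced BCS theory of superconductivity*, arXiv:2610.38961.

[13] A. Kitaev, Ann. Phys. **321**, 2 (2006).

[14] D. Vollhardt and P. Wölfle, *The Superfluid Phases of Helium 3* (Taylor & Francis, 1990).

[15] R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); arXiv:1102.4001.

[16] A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss, *Persistence of translational symmetry in the BCS model with radial pair interaction*, arXiv:1612.03303.

[17] S. Kim and M. Kojima, Comput. Optim. Appl. **26**, 143 (2003).
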